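\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\lm}{\ell_{\max}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title[Inverse problem for cosmic topology]{Inverse problem for cosmic topology\\ beyond the last scattering sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction and summary}

Can the global shape of space be read off from the cosmic microwave background? The radiation is emitted on a sphere around the observer. If space is small, this sphere intersects itself, and the intersections reveal the fundamental group. No such intersections have been found, and current searches rely on correlations which persist in larger spaces. We determine what these correlations contain in the Sachs--Wolfe model, for all three geometries and all topologies. The covariance of the temperature determines the manifold and the position of the observer, however large the manifold is. We also find exactly which pairs of manifolds a single sky separates with certainty, and the rate at which the information in a single sky saturates.

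\subsection{The model}
For $-1<\kappa<1$, let $X=X_\kappa$ be the ball $\{|x|<|\kappa|^{-1/2}\}\subset\R^3$ if $\kappa<0$, the space $\R^3$ if $\kappa=0$, and $\R^3\cup\{\infty\}$ if $\kappa>0$. It carries the metric
\[
ds^2=(1+\kappa|x|^2)^{-2}|dx|^2
\]
of curvature $4\kappa$, with distance $d$. The observer is at $o=0$. Let $B$ be the Euclidean unit ball. Its boundary $S$ is the \emph{last scattering sphere}, whose geodesic radius is denoted by $R$. Up to scaling, this covers any geodesic ball in a simply connected space of constant curvature, provided that in the spherical case it is smaller than a hemisphere.

Let $\Gamma$ be a discrete group of isometries acting freely on $X$, and $\pi:X\to M=\Gamma\backslash X$ the projection. We assume neither compactness nor orientability. The group $\Gamma$ itself, as opposed to its conjugacy class, describes $M$ together with the position and the frame of the observer.

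Let $H=-\Delta_M$. The gravitational potential $\Phi$ is the centered Gaussian field on $M$ with covariance operator $P(H)$, lifted to $X$. The function $P$ is called the power spectrum. Up to a constant factor, the temperature fluctuation in the direction $\theta\in S$ is
\begin{equation}\label{eq:T}
T(\theta)=\Phi(\theta)+\int_0^1w(r)\Phi(r\theta)\,dr .
\end{equation}
The two terms are the ordinary and the integrated Sachs--Wolfe effects \cite{SW}. Our assumptions are as follows.

\medskip\noindent
{\bf (A-1)} {\it $P(\lambda)=\lambda^{-s}b(1/\lambda)$ for large $\lambda$, where $s>1$, $b$ is holomorphic near $0$, and $b(0)>0$.}

\smallskip\noindent
{\bf (A-2)} {\it $P$ is a Borel function on $[0,\infty)$, and $P(\lambda)\ge c(1+\lambda)^{-s}$ with $c>0$. If $\kappa\ne0$, $P$ is bounded. If $\kappa=0$, then $P(\lambda)\le C(1+\lambda^{-a})$ for $\lambda>0$, where $0\le a<2$.}

\smallskip\noindent
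{\bf (A-3)} {\it $w\in L^\infty(0,1)$ is real.}

\medskip
For $\kappa=0$, the usual power law with spectral index $0<n_s<2$ is included, with $s=a=2-n_s/2$. Its usual versions for $\kappa\neq0$ satisfy (A-1). On a closed manifold, boundedness is no restriction, since only the values of $P$ at the positive eigenvalues will matter.

As is customary, we discard the monopole and the dipole. Let $Y_{\ell m}$ be real orthonormal spherical harmonics, and $a_{\ell m}=\int_STY_{\ell m}\,d\theta$ for $\ell\ge2$. These Gaussian variables are well defined by \S\ref{sec:images}. We denote their joint law by ${\bf P}_\Gamma$, and their covariance by $C_\Gamma$. We also regard $C_\Gamma$ as a bilinear form on functions on $S$ without components of degree $0$ and $1$.

\subsection{Determination from the covariance}
In Theorems A, C and D, we fix $\kappa$, $P$ and $w$ satisfying (A-1)--(A-3).

\begin{thmA}
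If $C_\Gamma=C_{\Gamma'}$, then $\Gamma=\Gamma'$.
\end{thmA}

Without the integrated term, an arbitrarily small part of the sky suffices, and the power spectrum and the curvature may be unknown.

\begin{thmB}
Let $w=0$, and let $(\kappa_i,\Gamma_i,P_i)$, $i=1,2$, be two models satisfying (A-1) and (A-2). Let $V,V'\subset S$ be non-empty open sets. Assume that the two covariances agree on all pairs $\varphi\in C_0^\infty(V)$, $\psi\in C_0^\infty(V')$ without components of degree $0$ and $1$. If $\kappa_1=\kappa_2$, or if neither group is trivial, then $\kappa_1=\kappa_2$ and $\Gamma_1=\Gamma_2$.
\end{thmB}

\subsection{Determination from a single sky}
An observer sees only one sample of ${\bf P}_\Gamma$. One sample decides between two laws without error if and only if they are mutually singular. We put
\[
\Gamma_{near}=\{\gamma\in\Gamma\,;\,\gamma\overline B\cap\overline B\ne\emptyset\}
=\{\gamma\in\Gamma\,;\,d(o,\gamma o)\le2R\}.
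\]

\begin{thmC}
(1) If $\Gamma_{near}=\Gamma'_{near}$, then ${\bf P}_\Gamma$ and ${\bf P}_{\Gamma'}$ are equivalent. The same is true for the laws of the whole field $\Phi$ on $\overline B$, taken modulo affine functions of $x$.

\noindent
(2) If $\Gamma_{near}\ne\Gamma'_{near}$, then ${\bf P}_\Gamma$ and ${\bf P}_{\Gamma'}$ are mutually singular.
\end{thmC}

In particular, the threshold $d(o,\gamma o)=2R$, where $S$ only touches its image, belongs to the singular side. Beyond the threshold the information is finite, and its dependence on the angular resolution is as follows. Let $D(\lm)$ be the Kullback--Leibler divergence, in either order, between the laws of $(a_{\ell m})_{2\le\ell\le\lm}$ for $\Gamma$ and for the trivial group.

\begin{thmD}
Let $\Gamma\ne\{1\}$ and $L=\min_{\gamma\ne1}d(o,\gamma o)$. If $L\le2R$, then $D(\lm)\to\infty$. If $L>2R$, then $D(\lm)$ has a finite limit $D(\infty)$, and
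\[
\limsup_{\lm\to\infty}\big(D(\infty)-D(\lm)\big)^{1/\lm}=\rho^{-2}.
\]
Here, in the flat, hyperbolic and spherical cases respectively,
\[
\rho=\frac{L-R}{R},\qquad
\rho=\frac{\tanh((L-R)/2)}{\tanh(R/2)},\qquad
\rho=\frac{\tan((L-R)/2)}{\tan(R/2)},
\]
lengths in the last two formulas being measured in units of the curvature radius.
\end{thmD}

Thus the rate is independent of $P$ and $w$. It depends on the topology and on the observer only through the length of the shortest geodesic loop at the observer.

\subsection{Related works}
The matched circles produced by the self-intersections of $S$ were found by Cornish, Spergel and Starkman \cite{CSS}. Weeks \cite{We} reconstructed $\Gamma$ from them when the Dirichlet domain of the observer lies inside $S$. This is the closest uniqueness theorem that we know. It needs the manifold to be small, and Theorems A and B remove this restriction. The question whether one can hear the shape of the universe was put in these words by Aurich, Lustig, Steiner and Then \cite{ALST}. See \cite{Co} for a recent survey.

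For manifolds without matched circles, the Kullback--Leibler divergence has been computed numerically for particular families; see \cite{Ku}, \cite{FPU}, \cite{Ak}. Recent computations treat non-standard power spectra \cite{No}, three-dimensional surveys \cite{Mi} and lens spaces \cite{MB}. In the examples of \cite{Ak}, multipoles above about $30$ contribute little once the circles disappear, and the dependence on $\lm$, the manifold and the observer was left for further study. Theorems C and D give the asymptotic answer for the model \eqref{eq:T}. To our knowledge, none of Theorems A--D was known for general $\Gamma$.

On a closed manifold, the kernel of a fractional power of the Laplacian on an open set determines the manifold \cite{FGKU}. The proof applies the Laplacian to the data, which cannot be done for data on a surface. Instead, we continue the covariance to complex directions $\theta$, where the distant images of $S$ appear as singularities. Identifying points by the singularities of a continued Green function is a known device in inverse problems; see \cite{LTU} and \cite{IL}. The method of images was applied to the microwave background in \cite{BPS}. For holomorphic extensions of heat kernels see \cite{KOS}, and for the equivalence of Gaussian fields with fractional covariance see \cite{BK}.

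\subsection{Scope of the results}
The formula \eqref{eq:T} is the standard approximation on large angular scales. It omits the Doppler term, acoustic oscillations and diffusion damping, and we do not prove our theorems for transfer functions containing these effects. The exception is Theorem C (1), which applies to any observation determined by $\Phi$ on $\overline B$ modulo affine functions. Theorems A and B concern exact data and assert no stability.

\subsection{Notations}
For $x,y\in\C^3$, $x\cdot y$ is the bilinear product. For $0<\sigma\le\infty$ we put
\[
S_\sigma=\{\theta\in\C^3\,;\,\theta\cdot\theta=1,\ |\im\theta|<\sinh\sigma\}.
\]
Note that $|\re\theta|<\cosh\sigma$ on $S_\sigma$. Let $\sigma_\kappa=-\frac12\log|\kappa|$ if $\kappa<0$, and $\sigma_\kappa=\infty$ otherwise. The operator $\Lambda=\Delta_S(\Delta_S+2)$ annihilates exactly the harmonics of degree $0$ and $1$, and extends to a holomorphic differential operator on $S_\infty$. We put
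\[
\alpha=s-\tfrac32,\qquad\mu=s-\tfrac12,\qquad
e_\alpha(q)=\begin{cases}q^\alpha\log q,&\alpha\in\{0,1,2,\dots\},\\ q^\alpha,&\text{otherwise}.\end{cases}
\]
Distributions act on functions, so that they can be pushed forward. The norm of the Sobolev space $H^t$ is written as $\|\cdot\|_t$. Let $\U$ be the space of real $u\in H^{-s}(\R^3)$ which have compact support in $X\cap\R^3$ and annihilate affine functions. Let $\mathcal H$ be the space of real $\varphi\in H^{-\mu}(S)$ without components of degree $0$ and $1$. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$.

\section{Method of images}\label{sec:images}

We split the covariance into a sum over $\Gamma$ with explicit singularities and a holomorphic remainder.

\subsection{Heat kernel at complex points}
We put
\begin{equation}\label{eq:q}
q(x,y)=\frac{(x-y)\cdot(x-y)}{(1+\kappa\,x\cdot x)(1+\kappa\,y\cdot y)}.
\end{equation}
For real points at distance $d$, we have $q=\kappa^{-1}\sin^2(\sqrt\kappa\,d)$, which means $d^2$ for $\kappa=0$. Hence $q$ is invariant under isometries, and is smooth at $y=\infty$ if $\kappa>0$. The heat kernel of $X$ is $p_t(q(x,y))$, where
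\begin{equation}\label{eq:heat}
p_t(q)=\frac{e^{4\kappa t}}{(4\pi t)^{3/2}}\sum_nJ(d_n)e^{-d_n^2/4t},
\qquad J(d)=\frac{2\sqrt\kappa\,d}{\sin(2\sqrt\kappa\,d)}.
\end{equation}
If $\kappa>0$, then $d_n=d+n\pi/\sqrt\kappa$ with $n\in\mathbb Z$. If $\kappa\le0$, there is only the term $d_0=d$. The function $p_t(q)$ is entire if $\kappa\ge0$, and holomorphic in $\re q>1/\kappa$ if $\kappa<0$.

A direct computation gives
\[
1-\kappa q(x,z)=\frac{c(x,z)}{1+\kappa|z|^2},\qquad
c(x,z)=\frac{1+2\kappa\,x\cdot z+\kappa^2(x\cdot x)|z|^2}{1+\kappa\,x\cdot x}.
\]
Let $\Omega$ be the set of $x\in\C^3$ such that $1+\kappa\,x\cdot x\ne0$ and, if $\kappa<0$, such that $\re c(x,z)>0$ for all real $z$ with $|z|\le|\kappa|^{-1/2}$. This set is open and contains $X\cap\R^3$. It also contains $r\theta$ for $0\le r\le1$ and $\theta\in S_\sigma$, $\sigma<\sigma_\kappa$. In fact, for $\kappa<0$, the real part of the numerator of $c(r\theta,z)$ is at least
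\[
(1-|\kappa|r|z|e^{\sigma})(1-|\kappa|r|z|e^{-\sigma})>0 .
\]

\begin{lemma}\label{lem:heat}
(1) Let $x$ vary over a compact subset of $\Omega$. If $z\in X$, $d(o,z)$ is sufficiently large and $|q-q(x,z)|\le1$, then $\re q>0$ and
\[
|p_t(q)|\le Ce^{-d(o,z)^2/10t},\qquad0<t\le1 .
\]
(2) The function $h_x(\pi(z))=\sum_{\gamma\in\Gamma}p_{1/2}(q(x,\gamma z))$ belongs to $L^2(M)$, and $x\mapsto h_x\in L^2(M)$ is holomorphic in $\Omega$.
\end{lemma}

\begin{proof}
The assertion (1) is empty for $\kappa>0$. For $\kappa=0$ we have $q=|z|^2+O(|z|)$. For $\kappa<0$, we have $(1+\kappa|z|^2)^{-1}=\cosh^2(\sqrt{|\kappa|}\,d(o,z))$, and $c(x,z)$ stays in a compact subset of the right half-plane. In both cases $\re q>0$, and one can take $d=d(o,z)+O(1)$ in \eqref{eq:heat}. This proves (1).

By the triangle inequality and volume comparison, we have for all $z\in X$ and $r>0$
\begin{equation}\label{eq:count}
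\#\{\gamma\,;\,d(o,\gamma z)\le r\}\le\#\{\gamma\,;\,d(o,\gamma o)\le2r\}\le Ce^{Cr}.
\end{equation}
Locally uniformly in $x$, the series in (2) is dominated by $C\sum_\gamma e^{-d(o,\gamma z)^2/5}$. This function is bounded by \eqref{eq:count}, and its integral over $M$ is a convergent integral over $X$. Hence it is in $L^2(M)$, and (2) follows.
\end{proof}

\subsection{The singular part}
Let $b(z)=\sum b_jz^j$. Writing $x!$ for the gamma function at $x+1$, we put
\[
m(t)=\sum_{j=0}^\infty\frac{b_j\,t^{s+j-1}}{(s+j-1)!},\qquad
P_{sing}(\lambda)=\int_0^1m(t)e^{-t\lambda}dt,\qquad P_{reg}=P-P_{sing}.
\]
Then $|m(t)|\le Ct^{s-1}e^{Ct}$, and $P(\lambda)=\int_0^\infty m(t)e^{-t\lambda}dt$ for large $\lambda$. Therefore
\begin{equation}\label{eq:Preg}
|P_{sing}(\lambda)|\le C(1+\lambda)^{-s}\ \ (\lambda\ge0),\qquad|P_{reg}(\lambda)|\le Ce^{-\lambda}\ \ (\lambda\ge1).
\end{equation}
The kernel of $P_{sing}(-\Delta_X)$ is $k(q(x,y))$, where
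\begin{equation}\label{eq:k}
k(q)=\int_0^1m(t)p_t(q)\,dt .
\end{equation}

\begin{lemma}\label{lem:k}
(1) The function $k$ extends holomorphically to $\re q>0$. It can be continued along every path in $\C\setminus\{0,1/\kappa\}$, the point $1/\kappa$ being absent for $\kappa=0$.

\noindent
(2) Near $q=0$ we have $k(q)=e_\alpha(q)A(q)+\widetilde A(q)$, where $A$ and $\widetilde A$ are holomorphic and $A(0)\ne0$. Hence, for each integer $n>\alpha$, there is $c_n\ne0$ such that
\begin{equation}\label{eq:kn}
k^{(n)}(q)=(c_n+o(1))\,q^{\alpha-n},\qquad k^{(j)}(q)=o(|q|^{\alpha-n})\quad(j<n),
\end{equation}
as $q\to0$ with bounded argument.
\end{lemma}

\begin{proof}
We write $(4\pi t)^{-3/2}e^{4\kappa t}m(t)=t^{\alpha-1}\sum m_jt^j$, where the series is entire and $m_0\ne0$. Then
\begin{equation}\label{eq:kf}
k(q)=\sum_nJ(d_n)f(d_n^2/4),\qquad f(z)=\sum_{j=0}^\infty m_j\int_0^1t^{\alpha+j-1}e^{-z/t}dt .
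\end{equation}
The $j$-th integral is the exponential integral $E_{\alpha+j+1}(z)$. By its power series \cite[\S8.19]{DLMF}, it equals $\beta_jz^je_\alpha(z)+f_j(z)$. Here the $\beta_j$ are non-zero and bounded, and the $f_j$ are entire and bounded on compact sets uniformly in $j$. Hence $f=e_\alpha F+\widetilde F$ with entire functions $F,\widetilde F$ and $F(0)\ne0$. This proves the lemma for $\kappa=0$.

Let $\kappa\ne0$. The map $d\mapsto q$ is a covering of $\C\setminus\{0,1/\kappa\}$ by $\C\setminus\frac{\pi}{2\sqrt\kappa}\mathbb Z$, and each term in \eqref{eq:kf} continues along any path in the latter set. If $\kappa>0$, the terms with large $|n|$ are $O(e^{-cn^2})$ near the path. This proves the second assertion in (1).

If $\kappa<0$, then $\re q>0$ implies $\re d^2>0$ for the principal value of $d$, so that the integral \eqref{eq:k} is holomorphic in the half-plane. If $\kappa>0$, we have $\re d_n^2\ge c>0$ on a small circle around $q=1/\kappa$. By the maximum principle, $p_t(q)$ is bounded inside this circle uniformly in $t\le1$. Hence \eqref{eq:k} is holomorphic near $1/\kappa$, and the continuation in the half-plane is single-valued and regular.

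Finally, $d^2/q$ and $J(d)$ are holomorphic and non-zero near $q=0$. The terms with indices $n$ and $-n$, $n\ne0$, add up to an even holomorphic function of $d$ near $0$. This proves (2).
\end{proof}

\subsection{Decomposition of the covariance}
The covariance of $\Phi(u)$ and $\Phi(v)$ is
\[
G_\Gamma(u,v)=\big(P(H)^{1/2}\pi_*u,\,P(H)^{1/2}\pi_*v\big)_{L^2(M)},\qquad u,v\in\U .
\]
For distributions supported in a fixed compact set, the norm $\|(1+H)^{-s/2}\cdot\|_{L^2}$ is equivalent to the local $H^{-s}$ norm, by elliptic regularity and interpolation. Hence (A-2) implies
\begin{equation}\label{eq:lower}
G_\Gamma(u,u)\ge c\,\|\pi_*u\|_{-s}^2
\end{equation}
when $\supp u$ is in a fixed compact set.

\begin{proposition}\label{prop:dec}
The form $G_\Gamma$ is finite, and $|G_\Gamma(u,v)|\le C\|u\|_{-s}\|v\|_{-s}$ if the supports are in a fixed compact set. On $\U$ it has the kernel
\begin{equation}\label{eq:dec}
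\sum_{\gamma\in\Gamma}k(q(x,\gamma y))+\mathcal R_\Gamma(x,y),
\end{equation}
where $\mathcal R_\Gamma$ is holomorphic in $\Omega\times\Omega$. On any compact subset of $\Omega\times X$, after omitting finitely many terms, we have $\re q(x,\gamma y)>0$ and the series converges uniformly with all derivatives.
\end{proposition}

\begin{proof}
The heat kernel of $M$ is $\sum_\gamma p_t(q(x,\gamma y))$. Hence $P_{sing}$ contributes the sum of the forms $(P_{sing}(-\Delta_X)u,\gamma_*v)$. Each of them is bounded on $H^{-s}$ by \eqref{eq:Preg}, and has the kernel $k(q(x,\gamma y))$. The derivatives of $q(x,\gamma y)$ are $O(e^{Cd(o,\gamma o)})$, because $q$ is affine in the hyperboloid coordinates of $\gamma y$ if $\kappa<0$, and quadratic in $\gamma y$ if $\kappa=0$. The convergence then follows from Lemma \ref{lem:heat} (1), Cauchy's estimate and \eqref{eq:count}.

To deal with $P_{reg}$, we put
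\[
\widetilde h_x=h_x-h_0-x\cdot(\nabla_xh_x)|_{x=0},\qquad
\eta_x=\big(|P_{reg}(H)|e^{H}\big)^{1/2}\,\widetilde h_x .
\]
For $u\in\U$ we have $e^{-H/2}\pi_*u=\langle u,h_x\rangle=\langle u,\widetilde h_x\rangle$. Therefore, it is enough to show that $\eta_x$ is an $L^2(M)$-valued holomorphic function in $\Omega$, and to take
\[
\mathcal R_\Gamma(x,y)=\int_M\big(\operatorname{sgn}P_{reg}(H)\,\eta_x\big)\,\eta_y .
\]
If $P$ is bounded, this follows from \eqref{eq:Preg} and Lemma \ref{lem:heat} (2).

Let $\kappa=0$. By Bieberbach's theorem, $\Gamma$ acts cocompactly on an invariant affine subspace. The orthogonal projection onto it commutes with $\Gamma$ and does not increase distances. Hence the injectivity radius of $M$ is bounded from below, and $e^{-H}:L^2(M)\to L^\infty(M)$ is bounded. Let $f$ be a unit vector with spectral support in $[0,\ep]$, $\ep\le1$, and $U$ the lift of $e^{-H/2}f$ to $\R^3$. Then $U=e^{\Delta/\ep}U_1$, where $U_1$ is the lift of $e^{(1/\ep-1/2)H}f$, and $\|U_1\|_{L^\infty}\le C$. By the formula for the Euclidean heat kernel, $U$ is entire and its second derivatives are $O(\ep)$ on compact subsets of $\C^3$. Since
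$\int_M\widetilde h_xf=U(x)-U(0)-x\cdot\nabla U(0)$, we obtain
\[
\|1_{[0,\ep]}(H)\widetilde h_x\|_{L^2}\le C\ep
\]
locally uniformly in $x$. Thus the part of $\eta_x$ with spectrum in $(\ep/2,\ep]$ is $O(\ep^{1-a/2})$, and there is no part at $0$. Since $a<2$, the sum over $\ep=2^{-j}$ converges locally uniformly.
\end{proof}

\subsection{The observation operator}
Let $\nu=\delta_1+w(r)dr$. For a function $\varphi$ on $S$, we define distributions supported in $\overline B$ by
\[
\langle W\varphi,f\rangle=\int_{[0,1]}\int_Sf(r\theta)\varphi(\theta)\,d\theta\,d\nu(r),\qquad
\langle W_0\varphi,f\rangle=\int_Sf\varphi\,d\theta .
\]

\begin{lemma}\label{lem:W}
The operators $W,W_0:H^{-\mu}(S)\to H^{-s}(\R^3)$ are bounded, $W-W_0$ is compact, and $\|W\varphi\|_{-s}\asymp\|\varphi\|_{-\mu}$.
\end{lemma}

\begin{proof}
The adjoint of $W_0$ is the trace $H^s(\R^3)\to H^\mu(S)$, which is bounded and surjective. For $0<r\le1$, put $f_r(x)=f(rx)$. By the Fourier transform, $\|\nabla f_r\|_{s-1}\le Cr^{-1/2}\|f\|_s$. Since $\|f_r\|_{L^6}\le C\|\nabla f_r\|_{L^2}$, we obtain $\|f_r|_S\|_\mu\le Cr^{-1/2}\|f\|_s$. In
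\[
(W-W_0)^*f=\int_0^1w(r)f_r|_S\,dr,
\]
the part $r<\delta$ has therefore the operator norm $O(\delta^{1/2})$. The part $r>\delta$ is bounded into $H^s(S)$, hence compact into $H^\mu(S)$. Thus $W-W_0$ is compact.

It follows that $W$ has closed range and finite-dimensional kernel. The kernel is invariant under rotations, so that it consists of smooth functions. For smooth $\varphi$, the restriction of the measure $W\varphi$ to $S$ is $\varphi\,d\theta$. Hence the kernel is zero.
\end{proof}

Both $W$ and $W_0$ map $\mathcal H$ into $\U$. The precise meaning of \eqref{eq:T} is
\begin{equation}\label{eq:C}
a_{\ell m}=\Phi(WY_{\ell m}),\qquad C_\Gamma(\varphi,\psi)=G_\Gamma(W\varphi,W\psi),
\end{equation}
and $C_\Gamma$ is a bounded form on $\mathcal H$.

\section{Images which meet the sphere}\label{sec:near}

In this section we prove Theorem C. We use the Feldman--H\'ajek theorem in the following form (see \cite[Chapter III]{IR}).

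\begin{theorem}\label{thm:FH}
Let $C$ and $C'$ be the covariance forms of two centered Gaussian processes indexed linearly by the same real vector space. Their laws are either equivalent or mutually singular. They are equivalent if and only if $C(u,u)\asymp C'(u,u)$ and $C-C'$ is a Hilbert--Schmidt form on the Hilbert space defined by $C$. The Kullback--Leibler divergence is finite exactly in this case.
\end{theorem}

\subsection{Proof of Theorem C (1)}
Take a ball $B'\supset\overline B$ so close to $B$ that $\gamma B'\cap B'=\emptyset$ for all $\gamma\in(\Gamma\cup\Gamma')\setminus\Gamma_{near}$. By \eqref{eq:dec}, $G_\Gamma-G_{\Gamma'}$ has a smooth kernel on $B'\times B'$. Take $\chi\in C_0^\infty(B')$, positive on $\overline B$, such that $\sum_{\gamma\in\Gamma_{near}}\chi\circ\gamma=1$ near $\overline B$. We put
\[
\mathcal N=\Big\{v\in H^{-s}\,;\,\supp v\subset\supp\chi,\ \sum_{\gamma\in\Gamma_{near}}\gamma_*v=0\text{ in }B'\Big\}.
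\]
Among the distributions supported in $\supp\chi$, the last condition is equivalent to $\pi_*v=0$, and also to $\pi'_*v=0$, where $\pi':X\to\Gamma'\backslash X$.

Let $u\in\U$ be supported in $\overline B$, and put $u^\flat=\chi\sum_{\gamma\in\Gamma_{near}}\gamma_*u$. This is $\chi$ times the lift of $\pi_*u$, and also $\chi$ times the lift of $\pi'_*u$. Hence $u^\flat-u\in\mathcal N$, and by \eqref{eq:lower}
\[
\|u^\flat\|_{-s}^2\le C\min\{G_\Gamma(u,u),G_{\Gamma'}(u,u)\}.
\]
Let $\mathfrak m(v)\in\R^4$ consist of the values of $v$ on $1,x_1,x_2,x_3$, and fix a linear right inverse $\mathfrak j:\mathfrak m(\mathcal N)\to\mathcal N$ of $\mathfrak m$. Since $\mathfrak m(u^\flat)=\mathfrak m(u^\flat-u)\in\mathfrak m(\mathcal N)$, we can define $\widetilde u=u^\flat-\mathfrak j\mathfrak m(u^\flat)$. Then $\widetilde u\in\U$, $\widetilde u-u\in\mathcal N$ and $\|\widetilde u\|_{-s}\le C\|u^\flat\|_{-s}$. Consequently,
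\[
(G_\Gamma-G_{\Gamma'})(u,v)=(G_\Gamma-G_{\Gamma'})(\widetilde u,\widetilde v),
\]
and the linear map $u\mapsto\widetilde u\in H^{-s}$ is bounded for both covariance norms. A smooth kernel defines a Hilbert--Schmidt form on the elements of $H^{-s}$ supported in $\supp\chi$. Hence $G_\Gamma-G_{\Gamma'}$ is Hilbert--Schmidt, in particular bounded, with respect to each of $G_\Gamma$ and $G_{\Gamma'}$. By Theorem \ref{thm:FH}, the two laws of $\{\Phi(u)\,;\,u\in\U,\ \supp u\subset\overline B\}$ are equivalent. By \eqref{eq:C}, so are ${\bf P}_\Gamma$ and ${\bf P}_{\Gamma'}$. \qed

\subsection{Proof of Theorem C (2)}
We begin by choosing a pair of points on which the two groups differ.

\begin{lemma}\label{lem:pair}
Assume $\Gamma_{near}\ne\Gamma'_{near}$. After exchanging the groups if necessary, there exist $\theta_1,\theta_2\in S$ and $\gamma_0\in\Gamma$ such that $\gamma_0\theta_2=\theta_1$ and one of the following holds.

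\noindent
(i) No element of $\Gamma'$ maps $\theta_2$ to $\theta_1$.

\noindent
(ii) Some $\gamma_1\in\Gamma'$ maps $\theta_2$ to $\theta_1$, and $d\gamma_0$, $d\gamma_1$ restrict to different maps of $T_{\theta_2}S$ onto $T_{\theta_1}S$.
\end{lemma}

\begin{proof}
For $\gamma$ in the symmetric difference of $\Gamma_{near}$ and $\Gamma'_{near}$, the set $S\cap\gamma S$ is a circle or a point. Suppose first that it is a circle for some $\gamma_0$, say in $\Gamma\setminus\Gamma'$. If (i) fails for all $\theta_1$ on this circle, there is $\gamma_1\in\Gamma'$ such that $\gamma_1\gamma_0^{-1}$ fixes infinitely many of its points. Then $\gamma_1\gamma_0^{-1}$ fixes the totally geodesic plane containing the circle, which is the bisector of $o$ and $\gamma_0o$. Since $\gamma_1\ne\gamma_0$, it is the reflection in this plane. Hence $\gamma_1o=o$, so that $\gamma_1=1$ and $\gamma_0$ is a reflection. This is impossible, since $\Gamma$ acts freely.

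Suppose next that all these sets are points. Take any $\gamma_0$ in the symmetric difference, say in $\Gamma$, and let $\theta_1$ be the point of contact. If $\gamma_1\in\Gamma'$ maps $\theta_2=\gamma_0^{-1}\theta_1$ to $\theta_1$, then $\gamma_1\notin\Gamma$, again because $\Gamma$ acts freely. Hence $\gamma_1S$ also touches $S$ at $\theta_1$. Both differentials send the normal $\theta_2$ to $-\theta_1$. As $\gamma_0\ne\gamma_1$, they differ on the tangent plane.
\end{proof}

By Theorem \ref{thm:FH} and the boundedness of $C_\Gamma$ on $\mathcal H$, Theorem C (2) is a consequence of the next lemma.

\begin{lemma}\label{lem:noncompact}
If $\Gamma_{near}\ne\Gamma'_{near}$, the form $C_\Gamma-C_{\Gamma'}$ is not compact on $\mathcal H$.
\end{lemma}

\begin{proof}
Take $\theta_1,\theta_2$ as above, and use normal coordinates $x\in T_{\theta_1}S$ and $y\in T_{\theta_2}S$ on the unit sphere. Fix an integer $N$ with $4N>\mu$. For real $\varphi\in C_0^\infty(T_{\theta_1}S)$ and $\psi\in C_0^\infty(T_{\theta_2}S)$, put
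\[
\varphi_\ep=\ep^{4N-1-\mu}\Lambda^N\big(\varphi(x/\ep)\big),\qquad
\psi_\ep=\ep^{4N-1-\mu}\Lambda^N\big(\psi(y/\ep)\big).
\]
These functions are bounded in $\mathcal H$ and tend weakly to $0$ as $\ep\to0$. Since $W-W_0$ is compact, it suffices to find $\varphi,\psi$ for which $(G_\Gamma-G_{\Gamma'})(W_0\varphi_\ep,W_0\psi_\ep)$ does not tend to $0$.

As $\alpha>-1/2$, the value $G_\Gamma(W_0\varphi_\ep,W_0\psi_\ep)$ is the absolutely convergent integral of \eqref{eq:dec} against $\varphi_\ep\otimes\psi_\ep$. By integration by parts, a smooth kernel contributes $O(\ep^{2(4N+1-\mu)})$. Near $(\theta_1,\theta_2)$, the kernel is smooth except for the term $e_\alpha(q)A(q)$ with $q=q(\theta,\gamma_0\theta')$. We may replace $e_\alpha(q)$ by $\ep^{2\alpha}e_\alpha(q/\ep^2)$, since the difference is zero, or a smooth function times $\log\ep$.

We now replace $(x,y)$ by $(\ep x,\ep y)$. The powers of $\ep$ cancel, because $\mu=\alpha+1$. Moreover,
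\[
q/\ep^2\to(1+\kappa)^{-2}|x-O_0y|^2,
\]
where $O_0=d\gamma_0(\theta_2)$ is an orthogonal matrix. Since $\alpha>-1/2$, the functions $e_\alpha(q/\ep^2)$ are bounded in $L^2_{loc}(dx\,dy)$, so that we can pass to the limit under the integral. Let $u_\varphi$ and $u_\psi$ be the measures in $\R^3$ with densities $\Delta^{2N}\varphi$ and $\Delta^{2N}\psi$ on the two tangent planes, regarded as linear subspaces. Their moments of order less than $4N$ vanish. Outside the origin, the Fourier transform of $e_\alpha(|z|^2)$ in $\R^3$ is a non-zero multiple of $|\xi|^{-2s}$. Hence
\begin{equation}\label{eq:limit}
G_\Gamma(W_0\varphi_\ep,W_0\psi_\ep)\to c\int_{\R^3}|\xi|^{-2s}\,\widehat{u_\varphi}(\xi)\,\overline{\widehat{u_\psi}(O_0^{-1}\xi)}\,d\xi,
\end{equation}
where $c\ne0$ depends only on $\kappa$ and $P$.

In the case (i), the corresponding limit for $\Gamma'$ is $0$. Taking non-zero $\varphi,\psi$ with non-negative Fourier transforms, we make the integral in \eqref{eq:limit} positive. In the case (ii), the limit for $\Gamma'$ is \eqref{eq:limit} with $O_1=d\gamma_1(\theta_2)$ in place of $O_0$. Choose $\psi$ such that $\varphi=\psi\circ O_0^{-1}-\psi\circ O_1^{-1}\ne0$. The difference of the two limits is then $c\int|\xi|^{-2s}|\widehat{u_\varphi}|^2d\xi\ne0$.
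\end{proof}

\section{Images beyond the sphere}\label{sec:far}

An image of $S$ which does not meet $S$ gives no singularity at real points. We now find its singularity at complex points.

\subsection{Singularities at complex directions}
For orthogonal real unit vectors $\omega$ and $e$, we put
\begin{equation}\label{eq:arc}
\theta(\sigma)=(\cosh\sigma)\,\omega+i(\sinh\sigma)\,e .
\end{equation}
If $y=|y|\omega$, then $q(\theta(\sigma),y)$ is a positive multiple of $1+|y|^2-2|y|\cosh\sigma$. It decreases to $0$ as $\sigma$ increases from $0$ to $|\log|y||$.

\begin{lemma}\label{lem:symbol}
Let $\gamma$ be an isometry of $X$ and $Q(\theta,\theta')=q(\theta,\gamma\theta')$. Suppose that $Q$ vanishes at $(\theta,\theta')\in S_\infty\times S$. Let $y=\gamma\theta'$, and let $n_y$ be a Euclidean unit normal to $\gamma S$ at $y$. At this point we have, with $c_y=(1+\kappa)(1+\kappa|y|^2)$,
\begin{gather*}
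\nabla_\theta Q\cdot\nabla_\theta Q=-\frac{(1-|y|^2)^2}{c_y^2},\qquad
\nabla_{\theta'}Q\cdot\nabla_{\theta'}Q=-\frac{4\,((\theta-y)\cdot n_y)^2}{(1+\kappa)^4},\\
\tau\cdot\nabla_{\theta'}Q=-\frac2{c_y}\,(\theta-y)\cdot d\gamma(\tau),\qquad\tau\in T_{\theta'}S .
\end{gather*}
Here the gradients are tangential.
\end{lemma}

\begin{proof}
Put $z=\theta-y$. Since $z\cdot z=0$, only the numerator of \eqref{eq:q} has to be differentiated, and the square of a tangential component of $z$ is minus the square of its normal component. Also $z\cdot\theta=(1-|y|^2)/2$, and $d\gamma(\theta')$ is an orthogonal matrix times $(1+\kappa|y|^2)/(1+\kappa)$. The formulas follow.
\end{proof}

Let $K_\Gamma$ be the distribution on $S\times S$ defined by $K_\Gamma(\varphi\otimes\psi)=C_\Gamma(\Lambda\varphi,\Lambda\psi)$.

\begin{proposition}\label{prop:radius}
Assume $\Gamma_{near}=\Gamma'_{near}$ and $\Gamma\ne\Gamma'$. Let $\Sigma$ be the symmetric difference of the two groups, and
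\[
\rho=\min\{|y|\,;\,y\in\gamma\overline B,\ \gamma\in\Sigma\}.
\]
Then $K=K_\Gamma-K_{\Gamma'}$ extends to a smooth function on $S_{\log\rho}\times S$, holomorphic in the first variable. Some derivative of this extension is unbounded.
\end{proposition}

\begin{proof}
We have $0<\log\rho<\sigma_\kappa$. By \eqref{eq:dec} and \eqref{eq:C},
\begin{equation}\label{eq:K}
K=\sum_{\gamma\in\Sigma}\pm\iint\Lambda_\theta\Lambda_{\theta'}\,k\big(q(r\theta,\gamma(r'\theta'))\big)\,d\nu(r)\,d\nu(r')+K_{reg},
\end{equation}
where the sign is $+$ for $\gamma\in\Gamma$, and $K_{reg}$ is holomorphic on $S_{\sigma_\kappa}\times S_{\sigma_\kappa}$. If $|\re\theta|\le\cosh\sigma$, $1\le e^\sigma<\rho$, $0\le r\le1$ and $|y|\ge\rho$, then
\begin{equation}\label{eq:Req}
\re q(r\theta,y)\ge\frac{(|y|-re^\sigma)(|y|-re^{-\sigma})}{(1+\kappa r^2)(1+\kappa|y|^2)}\ge c\,(\rho-e^\sigma).
\end{equation}
Together with Lemma \ref{lem:k} (1) and Proposition \ref{prop:dec}, this gives the extension.

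Let the minimum be attained at $\gamma_0\theta_2=\rho\omega$, where $|\omega|=1$ and $\theta_2\in S$. We may assume $\gamma_0\in\Gamma$. At most one other element $\gamma_1\in\Sigma$ maps $\theta_2$ to $\rho\omega$, and it belongs to $\Gamma'$. Each of the spheres $\gamma_jS$ is tangent to $\{|y|=\rho\}$ at $\rho\omega$, and $d\gamma_j$ sends the outer normal of $B$ to the same negative multiple of $\omega$. Hence there are $\tau\in T_{\theta_2}S$ and a unit vector $e\perp\omega$ such that
\begin{equation}\label{eq:twist}
e\cdot\big(d\gamma_0(\tau)-d\gamma_1(\tau)\big)\ne0,
\end{equation}
the second term being omitted if $\gamma_1$ does not exist.

Take $N\ge1$ such that $n=4N+5>\alpha$. We evaluate $\Lambda_\theta^{N-1}(\tau\cdot\nabla_{\theta'})K$ at $(\theta(\sigma),\theta_2)$, multiply it by $\delta^{n-\alpha}$ with $\delta=\rho-e^\sigma$, and let $\delta\to+0$. The function $K_{reg}$ and a tail of the series \eqref{eq:K} contribute $0$ in the limit. In the remaining finitely many terms, the integrands are bounded by \eqref{eq:kn} and \eqref{eq:Req}. They tend to $0$ unless $q\to0$, which happens only if $r=r'=1$ and $\gamma\theta_2=\rho\omega$.

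By dominated convergence, only the atom of $\nu\otimes\nu$ at $(1,1)$ and the elements $\gamma_0,\gamma_1$ remain. For both elements, $q=q(\theta(\sigma),\rho\omega)\asymp\delta$ is the same positive number. The coefficient of $k^{(n)}(q)$ is
\[
(\nabla_\theta Q\cdot\nabla_\theta Q)^{2N}\,(\nabla_{\theta'}Q\cdot\nabla_{\theta'}Q)^2\,(\tau\cdot\nabla_{\theta'}Q).
\]
We apply Lemma \ref{lem:symbol} with $n_y=\omega$, noting that $(\theta-y)\cdot\omega=(\rho^{-1}-\rho)/2$ at the limit point. The first two factors have non-zero limits which are the same for $\gamma_0$ and $\gamma_1$. The third tends to $-2ic_y^{-1}\sinh(\log\rho)\,e\cdot d\gamma_j(\tau)$. By \eqref{eq:kn} and \eqref{eq:twist}, the total limit is not $0$. Hence the derivative grows like $\delta^{\alpha-n}$.
\end{proof}

\subsection{Proof of Theorem A}
Let $C_\Gamma=C_{\Gamma'}$. By Lemma \ref{lem:noncompact}, $\Gamma_{near}=\Gamma'_{near}$. If $\Gamma\ne\Gamma'$, the extension in Proposition \ref{prop:radius} vanishes on $S\times S$, hence identically. It cannot have an unbounded derivative. \qed

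\subsection{Proof of Theorem D}
We recall the classical relation between holomorphic extension and decay of multipoles. Let $\Pi_\ell$ be the projection onto the harmonics of degree $\ell$.

\begin{lemma}\label{lem:harm}
(1) A harmonic $Y$ of degree $\ell$ satisfies $\sup_{S_\sigma}|Y|\le e^{\sigma\ell}\sup_S|Y|$.

\noindent
(2) If $f$ is holomorphic in $S_\sigma$, then $\|\Pi_\ell f\|_{L^2(S)}\le C(2\ell+1)^{1/2}e^{-\sigma\ell}\sup|f|$.
\end{lemma}

\begin{proof}
Let $g_t$ be the rotation by the angle $t$ about an arbitrary axis. The points $g_t\theta$ with $\theta\in S$ and $|\im t|<\sigma$ lie in $S_\sigma$, and cover it as the axis varies. Since $Y(g_t\theta)$ is a trigonometric polynomial in $t$ of degree at most $\ell$, (1) follows from the maximum principle. Let $Z$ be a normalized harmonic of degree $\ell$ with $Z\circ g_t=e^{i\ell t}Z$. Then $(f,Z)=e^{-i\ell t}(f\circ g_t,Z)$ for $|\im t|<\sigma$, so that $|(f,Z)|\le Ce^{-\sigma\ell}\sup|f|$. By Schur's lemma, the mean of $|(f,Z)|^2$ over all axes is $\|\Pi_\ell f\|^2/(2\ell+1)$. This proves (2).
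\end{proof}

The divergence $D(\lm)$ increases to that of the full laws. By Theorems C and \ref{thm:FH}, the limit is finite if and only if $L>2R$. Assume $L>2R$, and take $\Gamma'=\{1\}$. The number $\rho$ in Proposition \ref{prop:radius} is the Euclidean norm of a point at distance $L-R$ from $o$, which is the number in Theorem D.

The matrix $C_{\{1\}}$ is diagonal. Its entries satisfy $c_\ell\asymp\ell^{-2\mu}$, by \eqref{eq:lower}, Proposition \ref{prop:dec} and Lemma \ref{lem:W}. The variables $c_\ell^{-1/2}a_{\ell m}$ have the covariance $I$ for the trivial group, and $I+E$ for $\Gamma$. By Theorems C and \ref{thm:FH}, $E$ is Hilbert--Schmidt and $C^{-1}\le I+E\le C$.

We split $E$ into blocks $E_{ij}$, the index $1$ referring to $\ell\le\lm$ and the index $2$ to $\ell>\lm$. Given the first block $\xi$ of variables, the second has the law $N(0,I)$ for the trivial group, and $N(F\xi,I+F')$ for $\Gamma$, where
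\[
F=E_{21}(I+E_{11})^{-1},\qquad F'=E_{22}-FE_{12},\qquad C^{-1}\le I+F'\le C .
\]
By the chain rule, $D(\infty)-D(\lm)$ is the mean divergence of these conditional laws. In either order, the formula for the divergence of Gaussian measures gives
\begin{equation}\label{eq:tail}
D(\infty)-D(\lm)\asymp\|F\|_{HS}^2+\|F'\|_{HS}^2\asymp\sum_{\max(\ell,\ell')>\lm}|E_{\ell m,\ell'm'}|^2,
\end{equation}
uniformly in $\lm$.

The entries of $E$ are the coefficients of $K=K_\Gamma-K_{\{1\}}$, multiplied by factors bounded from above and below by powers of $\max(\ell,\ell')$. By Proposition \ref{prop:radius}, Lemma \ref{lem:harm} (2) and symmetry, they are $O(e^{-\sigma\max(\ell,\ell')})$ for every $\sigma<\log\rho$. Hence the upper limit in Theorem D is at most $\rho^{-2}$. If it were smaller, \eqref{eq:tail} would give the same bound for some $\sigma>\log\rho$. By Lemma \ref{lem:harm} (1), the expansion of $K$ would then converge with all derivatives on a neighborhood of the closure of $S_{\log\rho}\times S$ in $S_\infty\times S$. This contradicts Proposition \ref{prop:radius}. \qed

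\section{Local data with unknown spectrum and curvature}\label{sec:local}

We prove Theorem B. The terms of the two series \eqref{eq:dec} no longer cancel, and we have to continue past their singularities. The index $i=1,2$ indicates the model. We may assume $\kappa_1\le\kappa_2$, so that $\sigma_{\kappa_1}\le\sigma_{\kappa_2}$.

\subsection{Separation of the singular curves}
Let $\iota(z)=z/|z|^2$. For real $z\ne0,\infty$, the zero set of $q_i(\cdot,z)$ in $S_\infty$ is the plane section
\[
Z(z)=\{\theta\in S_\infty\,;\,2\theta\cdot z=1+|z|^2\}.
\]
It is empty for $z=0,\infty$. If $|z|\ne0,1,\infty$, it is a non-degenerate conic, which meets $Z(z')$ in at most two points unless $z'=z$ or $z'=\iota z$.

If $\kappa_i<0$, then $q_i(\theta,z)\ne1/\kappa_i$ for $\theta\in S_{\sigma_{\kappa_i}}$ and $z\in X_{\kappa_i}$, by the definition of $\Omega$. If $\kappa_i>0$, the antipodal isometry $\mathfrak a_i(z)=-z/(\kappa_i|z|^2)$ satisfies
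\begin{equation}\label{eq:antipode}
q_i(\theta,\mathfrak a_iz)=1/\kappa_i-q_i(\theta,z).
\end{equation}
We put $\mathcal G_i=\Gamma_i\cup\mathfrak a_i\Gamma_i$ if $\kappa_i>0$, and $\mathcal G_i=\Gamma_i$ otherwise.

\begin{lemma}\label{lem:sep}
Let $1\ne\gamma\in\Gamma_1$ and $\beta\in\mathcal G_i$. Then $\gamma|_S\ne\iota\beta|_S$. If $\gamma|_S=\beta|_S$, then $\kappa_i=\kappa_1$ and $\beta=\gamma$.
\end{lemma}

\begin{proof}
An isometry preserving $S$ preserves $B$ and fixes $o$. Hence $\gamma S\ne S$, and there is $\theta\in S$ such that $y=\gamma\theta$ satisfies $|y|\ne0,1,\infty$. If $\gamma$, $\beta$ or $\iota\beta$ maps $\theta$ to $y$, its Euclidean conformal factor at $\theta$ is, respectively,
\[
\frac{1+\kappa_1|y|^2}{1+\kappa_1},\qquad\frac{1+\kappa_i|y|^2}{1+\kappa_i},\qquad\frac{|y|^2+\kappa_i}{1+\kappa_i}.
\]
These are affine functions of $|y|^2$, equal to $1$ at $|y|=1$. The first two slopes are less than $1/2$, and agree only if $\kappa_i=\kappa_1$. The third is greater than $1/2$. Finally, an isometry which fixes every point of $S$ is the identity.
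\end{proof}

\begin{proposition}\label{prop:local}
Assume that the covariances agree as in Theorem B. Let $1\ne\gamma\in\Gamma_1$. If $\kappa_1<0$, assume also that $\gamma\overline B\cap\overline B=\emptyset$. Then $\kappa_1=\kappa_2$ and $\gamma\in\Gamma_2$.
\end{proposition}

\begin{proof}
Suppose that the conclusion fails. We choose $\theta'\in V'$ such that, with $y=\gamma\theta'$,
\begin{itemize}
\item $y\ne0,\infty$, and $\beta\theta'\notin S$ for all $1\ne\beta\in\Gamma_1\cup\Gamma_2$;
\item $y\ne\beta\theta'$ and $y\ne\iota\beta\theta'$ for all $\gamma\ne\beta\in\mathcal G_1\cup\mathcal G_2$.
\end{itemize}
By Lemma \ref{lem:sep} and analyticity, each of these countably many conditions excludes a null set.

Take $N\ge1$ with $n=4N+4>\alpha_1$, and put
\[
F_{i,\beta}(\theta)=\Lambda_\theta^N\Lambda_{\theta'}\,k_i\big(q_i(\theta,\beta\theta')\big),\qquad\beta\in\Gamma_i .
\]
Since $\Lambda$ is a local operator, the distributions $K_{\Gamma_1}$ and $K_{\Gamma_2}$ of the two models agree on $V\times V'$. By \eqref{eq:dec},
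\begin{equation}\label{eq:identity}
\sum_{\beta\in\Gamma_1}F_{1,\beta}-\sum_{\beta\in\Gamma_2}F_{2,\beta}=F_{reg}
\end{equation}
on $V\setminus\{\theta'\}$, where $F_{reg}$ is holomorphic in $S_{\sigma_{\kappa_1}}$. Both sides are real analytic on $S\setminus\{\theta'\}$, so that \eqref{eq:identity} holds there.

Put $\omega=y/|y|$ and $\sigma_*=|\log|y||$. Our assumptions imply $0<\sigma_*<\sigma_{\kappa_1}$. Consider the arc \eqref{eq:arc} for $0\le\sigma\le\sigma_*$. Its end point $\theta_*$ lies on $Z(y)$, and runs over a real circle as $e$ varies. We choose $e$ so that
\[
\theta_*\notin Z(\beta\theta')\quad(\gamma\ne\beta\in\mathcal G_1\cup\mathcal G_2),\qquad(\theta_*-y)\cdot n_y\ne0,
\]
where $n_y$ is as in Lemma \ref{lem:symbol}. Each condition excludes at most two points. For the last one, this is because $y$ does not lie in the plane of $Z(y)$.

By Proposition \ref{prop:dec}, all but finitely many terms of \eqref{eq:identity} add up to a function holomorphic near the arc. By Lemma \ref{lem:k} (1) and \eqref{eq:antipode}, the remaining terms can be continued along any nearby path which avoids finitely many of the curves $Z(\beta\theta')$, $\beta\in\mathcal G_1\cup\mathcal G_2$. These curves have real codimension $2$. Hence we can take such a path, arbitrarily close to the arc, from a point of $S\setminus\{\theta'\}$ to a small ball around $\theta_*$. The identity \eqref{eq:identity} is preserved along the path.

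We claim that all the continued terms except $F_{1,\gamma}$ are holomorphic in this ball. By the choice of $\theta_*$, this is clear unless $\beta=\gamma$ or $\mathfrak a_i\beta=\gamma$. The first case occurs only for $F_{1,\gamma}$, by our supposition and Lemma \ref{lem:sep}. In the second case $\kappa_i=\kappa_1>0$, and $q_i(\theta,\beta\theta')=1/\kappa_1-q_1(\theta,y)$. Along the arc,
\[
0\le q_1(\theta,y)\le q_1(\omega,y)<1/\kappa_1 .
\]
Hence $q_i(\theta,\beta\theta')$ stays in the right half-plane near the arc, where $k_i$ is holomorphic. This proves the claim.

By \eqref{eq:identity}, the continuation of $F_{1,\gamma}$ is therefore bounded near $\theta_*$. On the other hand, $q_1(\theta,y)$ stays near the segment $[0,q_1(\omega,y)]$ along the path. Hence the branch of $k_1$ which we reach differs from the original one only by finitely many turns around $0$, and \eqref{eq:kn} applies to it. The coefficient of $k_1^{(n)}$ in $F_{1,\gamma}$ is
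\[
(\nabla_\theta Q\cdot\nabla_\theta Q)^{2N}(\nabla_{\theta'}Q\cdot\nabla_{\theta'}Q)^2,
\]
which does not vanish at $\theta_*$ by Lemma \ref{lem:symbol}. Thus $F_{1,\gamma}$ is unbounded near $\theta_*$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem B}
The elements $\gamma$ allowed in Proposition \ref{prop:local} generate $\Gamma_1$. This is obvious if $\kappa_1\ge0$ or $\Gamma_1=\{1\}$. Otherwise $\Gamma_1$ is infinite, since a finite group of hyperbolic isometries has a fixed point. Only finitely many elements are excluded, and each of them can be written as $(\gamma\beta)\beta^{-1}$ with $\beta$ and $\gamma\beta$ allowed.

Hence, if $\Gamma_1\ne\{1\}$, we have $\kappa_1=\kappa_2$ and $\Gamma_1\subset\Gamma_2$. Under either assumption of Theorem B, we therefore have $\kappa_1=\kappa_2$ and $\Gamma_1\subset\Gamma_2$. Since the curvatures are equal, we can exchange the two models, and obtain $\Gamma_2\subset\Gamma_1$. \qed

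\begin{thebibliography}{99}
\bibitem{Ak} Y. Akrami et al. (COMPACT Collaboration), \emph{Promise of future searches for cosmic topology}, arXiv:2210.11426.
\bibitem{ALST} R. Aurich, S. Lustig, F. Steiner and H. Then, \emph{Can one hear the shape of the Universe?}, arXiv:astro-ph/0412407.
\bibitem{BK} D. Bolin and K. Kirchner, \emph{Equivalence of measures and asymptotically optimal linear prediction for Gaussian random fields with fractional-order covariance operators}, arXiv:2101.07860.
\bibitem{BPS} J. R. Bond, D. Pogosyan and T. Souradeep, \emph{CMB anisotropy in compact hyperbolic universes. I}, Phys. Rev. D 62 (2000), 043005.
\bibitem{Co} C. J. Copi et al., \emph{The topology of the Universe}, arXiv:2606.24886.
\bibitem{CSS} N. J. Cornish, D. N. Spergel and G. D. Starkman, \emph{Circles in the sky: finding topology with the microwave background radiation}, Class. Quantum Grav. 15 (1998), 2657--2670.
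\bibitem{FPU} O. Fabre, S. Prunet and J.-P. Uzan, \emph{Topology beyond the horizon: how far can it be probed?}, Phys. Rev. D 92 (2015), 043003.
\bibitem{FGKU} A. Feizmohammadi, T. Ghosh, K. Krupchyk and G. Uhlmann, \emph{Fractional anisotropic Calder\'on problem on closed Riemannian manifolds}, arXiv:2112.03480.
\bibitem{IR} I. A. Ibragimov and Yu. A. Rozanov, \emph{Gaussian Random Processes}, Springer, 1978.
\bibitem{IL} H. Isozaki and M. Lassas, \emph{Inverse scattering on non-compact manifolds with general metric}, arXiv:2004.06431.
\bibitem{KOS} B. Kr\"otz, G. \'Olafsson and R. J. Stanton, \emph{The image of the heat kernel transform on Riemannian symmetric spaces of the noncompact type}, Int. Math. Res. Not. 2005, 1307--1329.
\bibitem{Ku} M. Kunz, N. Aghanim, A. Riazuelo and O. Forni, \emph{On the detectability of non-trivial topologies}, Phys. Rev. D 77 (2008), 023525.
\bibitem{LTU} M. Lassas, M. Taylor and G. Uhlmann, \emph{The Dirichlet-to-Neumann map for complete Riemannian manifolds with boundary}, Comm. Anal. Geom. 11 (2003), 207--221.
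\bibitem{MB} M. Martin Barandiaran et al., \emph{Cosmic topology. Part IId. Eigenmodes and correlation matrices of lens spaces}, arXiv:2610.12418.
\bibitem{Mi} D. P. Mihaylov et al., \emph{Cosmic topology. Part Va. Information content of the observable Universe}, arXiv:2608.25033.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, https://dlmf.nist.gov.
\bibitem{No} J. Noltmann et al., \emph{Cosmic topology. Part IIc. Detectability with non-standard primordial power spectrum}, arXiv:2602.15527.
\bibitem{SW} R. K. Sachs and A. M. Wolfe, \emph{Perturbations of a cosmological model and angular variations of the microwave background}, Astrophys. J. 147 (1967), 73--90.
\bibitem{We} J. R. Weeks, \emph{Reconstructing the global topology of the universe from the cosmic microwave background}, arXiv:astro-ph/9802012.
\end{thebibliography}

\end{document}
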